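\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{convention}{Convention}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\CC}{\mathcal C}
\newcommand{\cl}{\overline}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\HD}{\dim_H}

\begin{document}
\title[Sums of two geometric progressions modulo one]{Sums of two geometric progressions modulo one, and the additive analogue of Furstenberg's Diophantine theorem}
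\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set of integers is \emph{dispersing} if each of its irrational dilates is dense modulo one. Furstenberg ('67) proved that the products $2^m3^n$ form a dispersing set. We show that the sums $2^m+3^n$ do not. In fact, the real numbers $x$ such that $\{(a^m+b^n)x : m,n\geq 0\}$ is nowhere dense modulo one for all integers $a,b\geq 2$ simultaneously form a set of Hausdorff dimension one. The powers of $a$ may be replaced by any lacunary sequence, which extends a theorem of Pollington ('79) and de Mathan ('80).
\end{abstract}
\maketitle

\section{Introduction}
Given an integer $a\geq 2$, write $\Gamma(a) = \{1,a,a^2,\ldots\}$. Two such progressions can be combined by multiplication or by addition:
\[
\Gamma(a)\Gamma(b) = \{a^m b^n : m,n\geq 0\},\qquad
\Gamma(a)+\Gamma(b) = \{a^m + b^n : m,n\geq 0\}.
\]
The purpose of this note is to show that these two sets behave in opposite ways with respect to density modulo one. We start with some terminology and two classical theorems.

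\begin{definition}
For $S\subset\R$ and $x\in\R$, let $Sx$ be the image of $\{sx : s\in S\}$ in $\T = \R/\Z$. Following Bergelson and Simmons \cite{BS}, we call a set $S\subset\Z$ \emph{dispersing} if $\cl{Sx} = \T$ for all irrational $x$, and \emph{weakly dispersing} if $\cl{Sx}$ has nonempty interior for all irrational $x$.
\end{definition}

\begin{definition}
A set $U = \{u_1 < u_2 < \cdots\}\subset[1,\infty)$ is \emph{lacunary} if $\inf_m u_{m+1}/u_m > 1$. More generally, we call $U\subset [1,\infty)$ \emph{thin} if
\[
\sup_{y>0}\#(U\cap[y,2y]) < \infty.
\]
\end{definition}

\begin{theorem}[{\cite[Theorem IV.1]{Fu67}}]
\label{theoremfurstenberg}
If $a,b\geq 2$ are multiplicatively independent, then $\Gamma(a)\Gamma(b)$ is dispersing.
\end{theorem}

\begin{theorem}[\cite{Pollington,deMathan}]
\label{theorempollington}
If $U$ is lacunary, then $\{x\in\R : \cl{Ux}\neq\T\}$ has Hausdorff dimension one.
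\end{theorem}

Theorem \ref{theoremfurstenberg} has been extended to various other expressions involving products of powers; see \cite{Kra,MeiriPeres,Katz}. The simplest additive expression is covered by neither theorem. The set $\Gamma(2)+\Gamma(3)$ is not a semigroup, and it is not thin, since the number of its elements in $[2^m,2^{m+1}]$ grows at least linearly with $m$. This leaves the following problem.\footnote{Cf.\ the list of open problems in \cite[Chapter 10]{Bugeaud}. We have not traced the first appearance of the question in print, and we know of no earlier answer.}

\begin{question}
\label{question}
Is the set $\{(2^m+3^n)x : m,n\geq 0\}$ dense modulo one for every irrational $x$?
\end{question}

By compactness we have
\begin{equation}
\label{closures}
\cl{(U+V)x} = \cl{Ux}+\cl{Vx},
\end{equation}
so Question \ref{question} concerns the sum of the two orbit closures of a single point. What is known about such sums points towards a positive answer. Let $a,b$ be multiplicatively independent. Furstenberg \cite{Fu70} conjectured that
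\[
\HD\cl{\Gamma(a)x}+\HD\cl{\Gamma(b)x}\geq 1
\]
for all irrational $x$, and by the work of Shmerkin \cite{Shmerkin} and Wu \cite{Wu} this inequality holds outside a set of Hausdorff dimension zero. Hochman and Shmerkin \cite{HS} proved that $\HD(A+B) = \min(1,\HD A+\HD B)$ whenever $A,B\subset\T$ are nonempty closed sets with $aA\subset A$ and $bB\subset B$. Together with \eqref{closures}, these results give:

\begin{theorem}[\cite{HS,Shmerkin,Wu}]
\label{theoremHSW}
If $a,b\geq 2$ are multiplicatively independent, then for all $x$ outside a set of Hausdorff dimension zero, the closure of $(\Gamma(a)+\Gamma(b))x$ has Hausdorff dimension one.
\end{theorem}

Moreover, Hochman \cite{Hochman} has recently shown that $\Gamma(3)x$ is dense for almost every $x$ with respect to any nonatomic ergodic $\times 2$-invariant measure. So counterexamples to Question \ref{question} cannot be found by sampling from such a measure. The next two examples show why Theorem \ref{theorempollington} and the usual nested interval argument do not supply them either.

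\begin{example}
Let $x$ be a number whose ternary expansion uses only the digits $0,2$ and contains every finite word in these digits. Then $\cl{\Gamma(3)x}$ is the middle-thirds Cantor set $C$. Although $C$ is nowhere dense, $C+C=\T$. Thus it is not enough to make each summand in \eqref{closures} nowhere dense.
\end{example}

\begin{example}
If $u_{m+1}\geq 15u_m$ for all $m$, then nested intervals give uncountably many $x$ with $Ux\subset[0,1/5]$, and for these $(U+U)x\subset[0,2/5]$. Orbits in small bases cannot be confined in this way: for irrational $x$, the fractional parts of the numbers $b^nx$ never lie in an interval of length less than $1/b$ \cite{BugeaudDubickas}.
\end{example}

We will show that the answer to Question \ref{question} is nevertheless negative. The rest of this introduction describes our results and the extent to which they are sharp.

\begin{convention}
The letters $a,b$ always denote integers $\geq 2$. We write $\|y\|$ for the distance from $y$ to $\Z$, $|I|$ for the length of an interval $I$, and $\HD$ for Hausdorff dimension. Real numbers are identified with their images in $\T$ when the context requires it.
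\end{convention}

\subsection{Non-dispersing results}
Our first result says that a single number can serve as a counterexample for all pairs of bases, and that there are many such numbers.

\begin{theorem}
\label{theorempowers}
Let $G$ be the set of $x\in\R$ such that for all $a,b\geq 2$, the set
\[
\{(a^m+b^n)x : m,n\geq 0\}
\]
is nowhere dense modulo one. Then $\HD(G\cap I)=1$ for every nonempty open interval $I$.
\end{theorem}

In particular $G$ is uncountable, so it contains irrational numbers. This answers Question \ref{question}:

\begin{corollary}
The set $\Gamma(2)+\Gamma(3)$ is not dispersing. Indeed, no set of the form $\Gamma(a)+\Gamma(b)$ is even weakly dispersing.
\end{corollary}

The proof uses the multiplicative structure of only one of the two progressions, and it allows us to prescribe points that the closure must miss. We thereby obtain the following extension of Theorem \ref{theorempollington}.

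\begin{theorem}
\label{theoremthin}
Let $\mathcal U$ be a countable collection of thin sets, and let $D\subset\T$ be countable. Then the set of $x\in[0,1]$ such that for all $U\in\mathcal U$ and $b\geq 2$, the set
\[
\cl{(U+\Gamma(b))x}
\]
is nowhere dense and disjoint from $D$ has Hausdorff dimension one.
\end{theorem}

For example, Theorem \ref{theoremthin} applies to the numbers $m!+2^n$, to the numbers $(3/2)^m+2^n$, and to the sums of a Fibonacci number and a power of $10$. The construction is also uniform enough to give a statement about invariant sets:

\begin{theorem}
\label{theoreminvariant}
For every $\epsilon>0$ there exist closed sets $X_a\subset\T$ $(a\geq 2)$ such that
\begin{itemize}
\item[(I)] $aX_a\subset X_a$ for all $a$;
\item[(II)] $\HD\big(\bigcap_{a\geq 2}X_a\big)\geq 1-\epsilon$;
\item[(III)] $X_a+X_b$ is nowhere dense for all $a,b$.
\end{itemize}
\end{theorem}

\subsection{Sharpness results}
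One cannot strengthen Theorem \ref{theorempowers} by asking for the closures to have dimension less than one. Indeed, deleting from $G$ the countably many exceptional sets of Theorem \ref{theoremHSW} gives:

\begin{corollary}
There is a set of Hausdorff dimension one consisting of numbers $x$ such that for all multiplicatively independent $a,b$, the closure of $(\Gamma(a)+\Gamma(b))x$ is a nowhere dense set of Hausdorff dimension one.
\end{corollary}

Next, it matters in Theorem \ref{theoremthin} that the two summands have the same sign.

\begin{example}
\label{examplesign}
The set $U=\{2^m+m : m\geq 0\}$ is lacunary, so $U+\Gamma(2)$ is not weakly dispersing. But $U-\Gamma(2)$ contains every positive integer, and is therefore dispersing.
\end{example}

Finally, while one of the two progressions may be perturbed freely, an arbitrarily slowly growing perturbation of both can destroy the conclusion.

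\begin{proposition}
\label{propositionperturb}
Fix $a,b\geq 2$ and a sequence of positive integers $\omega_m\to\infty$. Then there exist integers $0\leq r_m,r_m'<\omega_m$ such that the set
\[
\{(a^m+r_m)+(b^n+r_n') : m,n\geq 0\}
\]
is weakly dispersing.
\end{proposition}

\begin{remark}
We do not know whether $\Gamma(2)-\Gamma(3)$ or $\Gamma(2)+\Gamma(3)+\Gamma(5)$ is dispersing. Nor do we know whether the closure of $(\Gamma(2)+\Gamma(3))x$ can have Lebesgue measure zero for an irrational $x$.
\end{remark}

{\bf Outline of the paper.} Section \ref{sectionmain} contains the main construction, from which we deduce Theorems \ref{theorempowers}, \ref{theoremthin}, and \ref{theoreminvariant}. Proposition \ref{propositionperturb} is proven in Section \ref{sectionsharp}. A routine dimension estimate is left to the Appendix.

\section{Proofs of non-dispersing results}
\label{sectionmain}

All three theorems are consequences of the following statement, in which the two summands are allowed to act on different points.

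\begin{maintheorem}
\label{maintheorem}
For each $i\geq 1$, let $U_i$ be a thin set, let $b_i\geq 2$ be an integer, and let $t_i\in\R$. Then for every $\epsilon>0$ there exist a compact set $X\subset[0,1]$ and numbers $\delta_i>0$ such that
\begin{itemize}
\item[(I)] $\HD X\geq 1-\epsilon$;
\item[(II)] for all $i\geq 1$, $x,y\in X$, $u\in U_i$, and $n\geq 0$,
\begin{equation}
\label{maininequality}
\|ux+b_i^ny-t_i\|\geq\delta_i.
\end{equation}
\end{itemize}
\end{maintheorem}

Here is the plan of the proof. We fix a small periodic set $E\subset\R$, and say that a number $z$ passes the test $h\in\N$ if $hz\in E$. Every point of $X$ will pass a certain fixed sequence of tests. These are chosen so that for each $b$ and $T$ there are $O(T)$ lists, of $T$ tests each, such that every number $b^ny$ with $y\in X$ passes all the tests on some list. It then suffices to make each number $t-ux$ fail, by a definite margin, at least one test on every list. A test that $t-ux$ has to fail may occur at the same scale as a test that $x$ has to pass. The two demands are compatible because $x\mapsto t-ux$ reverses orientation and $E$ is unlike its mirror image.

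\begin{remark}
We will deal with the demands in batches, satisfying a fixed proportion of the outstanding ones at each opportunity. This device comes from the theory of Schmidt's games \cite{Schmidt}; for its use with lacunary sequences see \cite{BBFKW}. That asymmetric sets can have many differences but few sums is familiar from the work of Haight \cite{Haight} and Ruzsa \cite{Ruzsa}. No results from these papers are needed below.
\end{remark}

We first prove two lemmas. Let $\sigma=1/100$ and $\eta=\sigma/20$, and let
\[
E_0=\big([0,2\sigma]\cup\{3\sigma\}\big)+\Z,\qquad E=\{z\in\R : \dist(z,E_0)\leq\eta\}.
\]
The first lemma expresses the asymmetry of $E_0$. It is the only place where the sign matters (cf.\ Example \ref{examplesign}).

\begin{lemma}
\label{lemmaasymmetry}
Let $f,g>0$ and $s\in\R$, and let $I$ be a closed interval with $|I|\geq 3/\min(f,g)$. Then there exists $x_0\in I$ such that
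\[
fx_0\in E_0\quad\text{and}\quad\dist(s-gx_0,E_0)>3\eta.
\]
\end{lemma}
\begin{proof}
Let $\rho=g/f$ and $\phi(z)=s-\rho z$. The closed $3\eta$-neighborhood of $E_0$ is
\[
E'=\big([-0.15\sigma,\,2.15\sigma]\cup[2.85\sigma,\,3.15\sigma]\big)+\Z.
\]
If the lemma fails, then $\phi(E_0\cap fI)\subset E'$. Note that the interval $fI\subset\R$ has length at least $3\max(1,1/\rho)$.

{\bf Case 1: $\rho\leq 0.9$.} The integers in $fI$ belong to $E_0$, and they span a length of at least $3/\rho-2\geq 1/\rho$. So their images under $\phi$ form an arithmetic progression in $E'$ which has step size $\rho$ and diameter at least $1$. But $E'$ is covered by the integer translates of an interval of length $0.033$, and distinct translates are more than $0.9$ apart. Thus the progression lies in a single translate, a contradiction.

{\bf Case 2: $\rho>0.9$.} Choose $z\in\Z$ with $[z,z+1]\subset fI$, and let $w=\phi(z+2\sigma)$. The interval $\phi([z,z+2\sigma])=[w,w+2\rho\sigma]$ lies in $E'$ and has length greater than $1.8\sigma$, so it lies in one of the long components of $E'$. After changing $s$ by an integer, we may therefore assume that
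\[
-0.15\sigma\leq w\quad\text{and}\quad w+2\rho\sigma\leq 2.15\sigma.
\]
These inequalities imply that $\rho\leq 1.15$ and $w\leq 0.35\sigma$. Consequently
\[
\phi(z+3\sigma)=w-\rho\sigma\in[-1.3\sigma,\,-0.55\sigma].
\]
This interval is disjoint from $E'$, whereas $z+3\sigma\in E_0\cap fI$. Again we have a contradiction.
\end{proof}

Next we specify the tests that the points of $X$ will pass. For real $y\geq 1$, let $\lceil y\rceil_b$ be the smallest element of the set
\[
D_b=\{cb^n : c\in\{1,\ldots,b-1\},\ n\geq 0\}
\]
which is $\geq y$. Consecutive elements of $D_b$ have ratio at most $2$, and $D_b\cap[b^n,\infty)=b^nD_b$. Thus for all $y\geq 1$ and $n\geq 0$,
\begin{equation}
\label{rounding}
y\leq\lceil y\rceil_b<2y,\qquad \lceil b^ny\rceil_b=b^n\lceil y\rceil_b.
\end{equation}
Fix an integer $Q\geq 6/\eta$. Each positive even integer $p$ satisfies $p\equiv 2^{b-1}\pmod{2^b}$ for exactly one $b\geq 2$. Using this value of $b$, we let
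\begin{equation}
\label{fpdef}
f_p=\lceil 3Q^{p-1}\rceil_b\in[3Q^{p-1},6Q^{p-1}),
\end{equation}
and we let
\[
Y=\{y\in[0,1] : f_py\in E\text{ for all even }p\geq 2\}.
\]

\begin{lemma}
\label{lemmalists}
Fix $b\geq 2$, let $R=Q^{2^b}$, and write $h_j(\theta)=\lceil\theta R^j\rceil_b$. There is a constant $\kappa=\kappa(b,Q)$ such that for every integer $T\geq 1$, there exists a set $\Theta\subset[1,R)$ with $\#\Theta\leq\kappa T$ and the following property: for every $n\geq 0$ there exists $\theta\in\Theta$ such that
\begin{equation}
\label{passes}
h_j(\theta)\,b^ny\in E\quad\text{for all $y\in Y$ and $j=1,\ldots,T$.}
\end{equation}
\end{lemma}
\begin{proof}
On $[1,R)$ the function $h_j$ is nondecreasing and takes its values in $D_b\cap[R^j,2R^{j+1})$, a set with at most $\kappa:=b\lceil 2+\log_b(2R)\rceil$ elements. So as $\theta$ increases through $[1,R)$, the list $(h_1(\theta),\ldots,h_T(\theta))$ takes at most $1+(\kappa-1)T\leq\kappa T$ different values. Let $\Theta$ contain one representative $\theta$ for each value.

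Given $n$, let $p$ be the smallest positive integer such that $p\equiv 2^{b-1}\pmod{2^b}$ and $3Q^{p-1}\geq b^n$, and let $\theta=3Q^{p-1}/b^n\geq 1$. If $p>2^{b-1}$ then $\theta<R$ by the minimality of $p$, while if $p=2^{b-1}$ then $\theta\leq 3Q^{p-1}<R$. By \eqref{rounding} and \eqref{fpdef},
\[
h_j(\theta)\,b^n=\lceil 3Q^{p-1}R^j\rceil_b=f_{p+2^bj}.
\]
So \eqref{passes} holds for $\theta$, and hence for its representative in $\Theta$.
\end{proof}

\subsection{Proof of Theorem \ref{maintheorem}}
Choose integers $Q\geq 6/\eta$ and $k\geq 1$ so large that
\begin{equation}
\label{ddef}
d:=\left(1-\frac{2}{3^k}\right)\frac{\log(\sigma Q)}{\log Q}\geq 1-\epsilon.
\end{equation}

{\bf Step 1: The tasks.} Fix $i\geq 1$ and write $(U,b,t)=(U_i,b_i,t_i)$. All objects defined in this step depend on $i$. Let $R,h_j,\kappa$ be as in Lemma \ref{lemmalists}, and let $M=\sup_y\#(U\cap[y,2y])$. Choose an integer $N\geq 1$ so large that, with $T=2^b3^{k+i}N$,
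\begin{equation}
\label{Nchoice}
M(1+T\log_2Q)\cdot\kappa T\cdot(1-Q^{-2})^N<1.
\end{equation}
This is possible because $T$ is linear in $N$. Let $\Theta$ be the set given by Lemma \ref{lemmalists} for this $T$.

A \emph{task} of index $i$ is a pair $(u,\theta)\in U\times\Theta$. We say that an interval $J$ \emph{completes} the task if there exists $j\in\{1,\ldots,T\}$ such that
\begin{equation}
\label{fails}
\dist\big(h_j(\theta)(t-ux),E_0\big)>2\eta\quad\text{for all }x\in J.
\end{equation}
In that case every subinterval of $J$ completes it as well. The \emph{batch} $r\geq 0$ and the \emph{level} $\ell$ of the task are the integers determined by
\begin{equation}
\label{level}
Q^{rT}\leq u<Q^{(r+1)T},\qquad 3Q^{\ell-1}\leq u\theta<3Q^\ell.
\end{equation}
Each batch contains at most $M(1+T\log_2Q)\cdot\kappa T$ tasks. Since $1\leq\theta<Q^{2^b}\leq Q^T$ and $Q>3$, we have
\begin{equation}
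\label{levelbounds}
rT\leq\ell\leq(r+2)T.
\end{equation}
We say that the task is \emph{due} at the integer $p$ if
\begin{equation}
\label{due}
(r+2)T<p\leq(r+3)T,\qquad p\equiv\ell\ \ (\mathrm{mod}\ 2^b),\qquad p\equiv 3^{k+i-1}\ \ (\mathrm{mod}\ 3^{k+i}).
\end{equation}
By the Chinese remainder theorem, each task is due at exactly $N$ integers, all of which are positive multiples of $3^k$.

Group together the tasks that have the same index $i$, the same batch, and the same level modulo $2^{b_i}$. The members of a group are due at the same integers. Conversely, all tasks due at a given $p$ belong to a single group, since the exact power of $3$ dividing $p$ determines $i$, and then \eqref{due} determines the batch and the residue of the level.

{\bf Step 2: The construction.} By an interval of \emph{generation} $p$ we mean an interval $[cQ^{-p},(c+1)Q^{-p}]\subset[0,1]$ with $c\in\Z$. Its \emph{children} are its $Q$ subintervals of generation $p+1$. Starting from $\CC_0=\{[0,1]\}$, we will define collections $\CC_p$ of intervals of generation $p$, each consisting of children of members of $\CC_{p-1}$. Call $p\geq 1$ \emph{ordinary} if neither $p$ nor $p-1$ is a positive multiple of $3^k$.

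If $p$ is ordinary and odd, let $\CC_p$ consist of all children of members of $\CC_{p-1}$. If $p$ is ordinary and even, we keep only the children that meet the set $\{x : f_px\in E_0\}$. Since $f_pQ^{-p}<6/Q\leq\eta$, each of these children $J$ satisfies $f_pJ\subset E$. For $I\in\CC_{p-1}$ the interval $f_pI$ has length $L\geq 3$, so it meets $E_0$ in a set of measure at least $2\sigma\lfloor L\rfloor\geq\sigma L$. It follows that for every ordinary $p$,
\begin{equation}
\label{branching}
\text{each member of $\CC_{p-1}$ has at least $\sigma Q$ children in $\CC_p$.}
\end{equation}

Now let $p$ be a positive multiple of $3^k$. We define $\CC_p$ and $\CC_{p+1}$ together. Let $f=f_{p'}$, where $p'$ is the even member of $\{p,p+1\}$, and fix $I\in\CC_{p-1}$. Call an interval $J\subset I$ of generation $p+1$ \emph{admissible} if $fJ\subset E$.

\begin{claim}
\label{claimone}
Admissible intervals exist, and every task due at $p$ is completed by some admissible interval.
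\end{claim}
\begin{proof}
By \eqref{fpdef} we have $f\in[3Q^{p-1},6Q^p)$. Let $g$ be any number in the same range, and let $s\in\R$. Since $|I|=Q^{1-p}\geq 3/\min(f,g)$, Lemma \ref{lemmaasymmetry} provides a point $x_0\in I$. Let $J\subset I$ be an interval of generation $p+1$ containing $x_0$. Both $f|J|$ and $g|J|$ are less than $6/Q\leq\eta$, so $J$ is admissible and
\begin{equation}
\label{onJ}
\dist(s-gx,E_0)>2\eta\quad\text{for all }x\in J.
\end{equation}
This proves the first assertion.

Suppose that the task $(u,\theta)$ is due at $p$, and use the notation of Step 1. By \eqref{levelbounds} and \eqref{due} we have $0<p-\ell\leq 3T$, so $j=(p-\ell)/2^b$ is an integer between $1$ and $T$. By \eqref{level} we have $3Q^{p-1}\leq u\theta R^j<3Q^p$, and thus by \eqref{rounding} the number $g=uh_j(\theta)$ lies in $[3Q^{p-1},6Q^p)$. For this $g$ and for $s=h_j(\theta)t$, \eqref{onJ} is the same as \eqref{fails}.
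\end{proof}

Consider the finitely many tasks that are due at $p$ and are not completed by $I$. There are at most $Q^2$ admissible intervals, so by Claim \ref{claimone} and the pigeonhole principle, one of them completes a proportion at least $Q^{-2}$ of these tasks. Choose such an interval $J(I)$; if there are no such tasks, let $J(I)$ be any admissible interval. Let $\CC_{p+1}=\{J(I) : I\in\CC_{p-1}\}$, and let $\CC_p$ consist of the parents of these intervals. This finishes the recursion.

A \emph{branch} is a nested sequence $I_0\supset I_1\supset\cdots$ with $I_p\in\CC_p$ for all $p$. Let $X$ be the set of points that are intersections of branches. It is compact, being a continuous image of the space of branches. For each even $p$ we have ensured that $f_px\in E$ for all $x\in X$, so
\begin{equation}
\label{XinY}
X\subset Y.
\end{equation}
From \eqref{branching} it follows that $\HD X\geq d$ (see Appendix \ref{appendix}), which by \eqref{ddef} proves (I).

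{\bf Step 3: Verification of (II).}

\begin{claim}
\label{claimtwo}
On every branch $(I_p)_0^\infty$, every task is completed by some $I_p$.
\end{claim}
\begin{proof}
Fix a group of tasks, and let $p_1<\cdots<p_N$ be the integers at which it is due. Let $\nu(p)$ be the number of its members not completed by $I_p$. The function $\nu$ is nonincreasing, and by construction $\nu(p_j+1)\leq(1-Q^{-2})\nu(p_j-1)$ for each $j$. Since $p_{j+1}\geq p_j+3$, we get
\[
\nu(p_N+1)\leq(1-Q^{-2})^N\nu(0).
\]
The group is contained in a single batch, so by \eqref{Nchoice} the right-hand side is less than $1$. Thus $\nu(p_N+1)=0$.
\end{proof}

Fix $i$, and return to the notation of Step 1. Let $x,y\in X$, $u\in U$, and $n\geq 0$. By \eqref{XinY} and Lemma \ref{lemmalists}, there exists $\theta\in\Theta$ such that
\[
\dist\big(h_j(\theta)b^ny,E_0\big)\leq\eta\quad\text{for all }j=1,\ldots,T.
\]
Applying Claim \ref{claimtwo} to the task $(u,\theta)$ and a branch through $x$, we find $j\in\{1,\ldots,T\}$ such that the integer $h=h_j(\theta)$ satisfies
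\[
\dist\big(h(t-ux),E_0\big)>2\eta.
\]
Since $E_0$ is invariant under integer translations, these two inequalities give
\[
\eta<\|h(ux+b^ny-t)\|\leq h\,\|ux+b^ny-t\|.
\]
Finally, $h<2R^{T+1}$ by \eqref{rounding}. So \eqref{maininequality} holds with $\delta_i=\eta/(2R^{T+1})$, which does not depend on $x$, $y$, $u$, or $n$. \qed

\subsection{Proof of Theorem \ref{theoremthin}}
By enlarging $D$ we may assume that it is dense. Apply Theorem \ref{maintheorem} to a sequence that lists all triples $(U,b,t)$ with $U\in\mathcal U$, $b\geq 2$, and $t\in D$. Letting $y=x$ in \eqref{maininequality} shows that for all $x\in X$, each of the closed sets $\cl{(U+\Gamma(b))x}$ is disjoint from $D$, and is therefore nowhere dense. Since $\HD X\geq 1-\epsilon$ and $\epsilon$ is arbitrary, the theorem follows. \qed

\subsection{Proof of Theorem \ref{theorempowers}}
Theorem \ref{theoremthin} with $\mathcal U=\{\Gamma(a) : a\geq 2\}$ gives $\HD(G\cap[0,1])=1$. Let $x\in G$, let $c\in\Z$ and $q\in\N$, and let $x'=(x+c)/q$. For any $S\subset\Z$, multiplication by $q$ sends $\cl{Sx'}$ into $\cl{Sx}$. As this is an open map of $\T$, we get $x'\in G$. Every nonempty open interval contains an interval of the form $[c/q,(c+1)/q]$, and hence contains a subset of $G$ which is an affine copy of $G\cap[0,1]$. \qed

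\subsection{Proof of Theorem \ref{theoreminvariant}}
Apply Theorem \ref{maintheorem} to a sequence that lists all triples $(\Gamma(a),b,t)$ with $a,b\geq 2$ and $t\in\Q$. Let $X_a$ be the closure in $\T$ of $\{a^mx : m\geq 0,\ x\in X\}$. Property (I) is clear, and (II) holds because each $X_a$ contains $X$. The inequality \eqref{maininequality} passes to closures, so the compact set $X_a+X_b$ contains no rational point. This proves (III). \qed

\section{Proofs of sharpness results}
\label{sectionsharp}

Only Proposition \ref{propositionperturb} remains to be proven. We use a random perturbation, in the spirit of Ajtai, Havas, and Koml\'os \cite{AHK}.

\begin{lemma}
\label{lemmarandom}
Fix $a\geq 2$ and positive integers $\omega_m\to\infty$. There exist integers $0\leq r_m<\omega_m$ such that the set $U=\{a^m+r_m : m\geq 0\}$ has the following property: for every irrational $x$, the Lebesgue measure of $\cl{Ux}$ is at least $1/a$.
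\end{lemma}
\begin{proof}
By decreasing $\omega_m$ we may assume that $\omega_m\leq a^m$. Choose the numbers $r_m\in\{0,\ldots,\omega_m-1\}$ independently and uniformly at random, and let $u_m=a^m+r_m\leq 2a^m$.

Let $C\subset\T$ be a finite union of closed arcs with rational endpoints. Let $\gamma>0$ and $\lambda<1/a$ be rational numbers such that the closed $2\gamma$-neighborhood $C'$ of $C$ has measure less than $\lambda$. For $m_0\geq 0$ consider the deterministic set
\[
Z=\{x\in[0,1] : \mathbb P(u_mx\in C')\leq\lambda\text{ for all }m\geq m_0\}.
\]
Given $L>m_0$, divide $[0,1]$ into $\lceil a^L/\gamma\rceil$ intervals of equal length, and select a point of $Z$ from each interval that meets $Z$. If some $x\in Z$ satisfies $Ux\subset C$, then the point $x'$ selected from the same interval satisfies $u_mx'\in C'$ for all $m\leq L$. By independence, the probability that some selected point has this property is at most
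\[
\lceil a^L/\gamma\rceil\lambda^{L-m_0},
\]
which tends to zero as $L\to\infty$. So almost surely no $x\in Z$ satisfies $Ux\subset C$. Fix an outcome for which this holds for all of the countably many choices of $(C,\gamma,\lambda,m_0)$.

Suppose that $x\in[0,1]$ is irrational and that $\cl{Ux}$ has measure less than $1/a$. By compactness and outer regularity, $Ux\subset C$ for some $(C,\gamma,\lambda)$ as above. The sequence $(z+rx)_{r\geq 0}$ is equidistributed in $\T$ uniformly with respect to $z$, so $\mathbb P(u_mx\in C')$ tends to the measure of $C'$. Hence $x\in Z$ for some $m_0$, a contradiction. Since $U\subset\Z$, the restriction to $x\in[0,1]$ loses nothing.
\end{proof}

\subsection{Proof of Proposition \ref{propositionperturb}}
Let $U$ and $V$ be the sets given by Lemma \ref{lemmarandom} for the bases $a$ and $b$, and let $x$ be irrational. By \eqref{closures}, $\cl{(U+V)x}$ is the sum of two compact sets of positive measure. By Steinhaus' theorem, such a sum has nonempty interior. \qed

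\appendix
\section{Dimension calculation}
\label{appendix}

We check that the set $X$ constructed in Section \ref{sectionmain} satisfies $\HD X\geq d$, where $d$ is as in \eqref{ddef}. Choose a branch at random by passing at each step to a uniformly chosen child in the next collection $\CC_p$, and let $\mu$ be the distribution of the resulting point of $X$. At least $(1-2\cdot 3^{-k})p$ of the integers $1,\ldots,p$ are ordinary. So by \eqref{branching}, the probability that the branch passes through a given member of $\CC_p$ is at most
\[
(\sigma Q)^{-(1-2\cdot 3^{-k})p}=Q^{-dp}.
\]
An interval $J$ with $Q^{-p-1}<|J|\leq Q^{-p}$ meets at most three intervals of generation $p$, and thus
\[
\mu(J)\leq 3Q^{-dp}\leq 3Q^d|J|^d.
\]
It follows that every countable cover of $X$ by nondegenerate intervals $J_n$ of length at most one satisfies $\sum_n|J_n|^d\geq 1/(3Q^d)$. Hence $\HD X\geq d$.

\end{document}
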